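\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\cO}{\mathcal{O}}
\renewcommand{\d}{\mathrm{d}}
\renewcommand{\i}{\mathrm{i}}
\newcommand{\bo}{\partial\Omega}

\title[Local recovery of the elastic wave speeds]{A short proof of the local recovery of the elastic wave speeds from the hyperbolic DN map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Stefanov, Uhlmann and Vasy showed that the singularities of the local Dirichlet-to-Neumann map of isotropic elastodynamics determine each wave speed in any region with a strictly convex foliation for that speed. We give a short proof which quotes no boundary determination, lens rigidity or ray transform theorem. The only microlocal input is the propagation of singularities in the interior, and the inversion step needs only Plancherel's theorem.
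\end{abstract}
\maketitle

\section{Introduction}

Let $\Omega\subset\R^3$ be an isotropic elastic body, accessible only through a part $\Gamma$ of its boundary. Can the compressional speed $c_p$ and the shear speed $c_s$ be found from the singularities of the Dirichlet-to-Neumann (DN) map $\Lambda$ on $\Gamma$? The question models seismic imaging of a region of the Earth from the arrivals recorded above it.

For the scalar wave equation, exact boundary data determine the metric by the boundary control method \cite{BK}. In elasticity, Rachele determined the jets of the coefficients at the boundary \cite{R1}, and the two speeds when both metrics are simple \cite{R2}. Hansen and Uhlmann \cite{HU} obtained the lens relations in the presence of caustics. The local problem was solved by Stefanov, Uhlmann and Vasy \cite{SUV} under a strictly convex foliation condition; see \cite{Bh,ISY} for later developments. The recent preprint \cite{DDDZ} needs no geometric condition, but it uses the exact DN map on the whole boundary and so does not cover the local problem.

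The proof in \cite{SUV} combines the boundary determination of \cite{R1}, a geometric optics recovery of the lens relation, and the local rigidity theorem of \cite{SUV16}. Most of the difficulty is in the last of these. There the lens data are turned into a matrix-weighted ray transform of an unknown function and its gradient, which is inverted in Melrose's scattering calculus, following Uhlmann and Vasy \cite{UV}. The later treatments of the linear problem known to us use either that calculus \cite{HJS} or a semiclassical calculus adapted to the foliation \cite{V}.

We prove the theorem of \cite{SUV} without these ingredients. The argument has four steps.

\begin{enumerate}
\item The jets at $\Gamma$ are read off from Green's formula and two explicit exponentials (Lemma~\ref{lem_jets}), with no computation of the symbol of $\Lambda$. The Laplace transform was used for this purpose in \cite{HNZ}. Testing with concentrated solutions goes back to \cite{KV,Br}; for elasticity see also \cite{DDDZ,ISSW}.

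\item A wave in one medium is glued to a wave in the other, which shows that their rays agree outside $\Omega$ (Lemma~\ref{lem_rays}). This is a local form of the exterior comparison in \cite{R2} and \cite[Section~4]{OSSU}. Reflections, mode conversions and transversality do not enter.

\item At a point where the two speeds first differ, we subtract the two eikonal equations. This device is classical in the inverse kinematic problem \cite{Mu,Ro}. With the sources placed at a fixed distance from the point, as in \cite[Section~2.2]{SUV16}, it gives a \emph{scalar, unweighted} ray transform over a smooth family of curves.

\item We prove a local support theorem for that transform (Theorem~\ref{thm2}). Such theorems are due to Uhlmann and Vasy and, for general curves, to Zhou \cite{UV}. We take the exponential weight, the parabolic scaling and the Gaussian from \cite{UV,V}. Our observation is that uniqueness needs no operator calculus: after scaling, the operator is a positive Fourier multiplier plus a small superposition of modulated multipliers.
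\end{enumerate}

The main simplification comes from the last two steps. We prove uniqueness only, and do not recover the stability estimates of \cite{SUV16}.

\section{Main Result}

Let $\Omega\subset\R^3$ be a bounded domain with smooth boundary and outer unit normal $\nu$. Let the density $\rho$ and the Lam\'e parameters $\lambda,\mu$ be positive and smooth in $\bar\Omega$. Writing $\d^su$ for the symmetric part of $\nabla u$, put
\[
\sigma(u)=\lambda(\Div u)I+2\mu\,\d^su,\qquad Pu=\rho\,\partial_t^2u-\Div\sigma(u),\qquad Nu=\sigma(u)\nu|_{\bo}.
\]
The wave speeds are $c_p=\sqrt{(\lambda+2\mu)/\rho}$ and $c_s=\sqrt{\mu/\rho}$. If $\varphi$ is given on $\R\times\bo$ and vanishes for $t\ll0$, then $\Lambda\varphi=Nu$, where
\begin{equation}\label{mixed}
Pu=0\ \text{ in }\R\times\Omega,\qquad u|_{\R\times\bo}=\varphi,\qquad u=0\ \text{ for }t\ll0.
\end{equation}

We compare this medium with a second one, whose objects carry a tilde. Throughout, $(c,\tilde c)$ stands for either $(c_p,\tilde c_p)$ or $(c_s,\tilde c_s)$, and $g=c^{-2}\d x^2$, $\tilde g=\tilde c^{-2}\d x^2$. Geodesics have unit speed.

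\begin{definition}\label{def1}
Let $\kappa$ be a smooth real function near $\bar\Omega$, and let $M_0=\bar\Omega\cap\{\kappa\le1\}$. We say that $\kappa$ defines a strictly convex foliation of $M_0$ with respect to $g$ if $\d\kappa\ne0$ on $M_0$, and if $(\kappa\circ\gamma)''(0)<0$ for every $g$-geodesic $\gamma$ with $\gamma(0)\in M_0$ and $(\kappa\circ\gamma)'(0)=0$.
\end{definition}

This is the condition of \cite{SUV}, without the normalization $\kappa\ge0$, which we do not need.

\begin{theorem}\label{thm1}
Let $\kappa$ define a strictly convex foliation of $M_0$ with respect to $g$. Let $\Gamma\subset\bo$ be relatively open and contain $\bo\cap\{\kappa<1\}$. Let $T>0$ exceed the length of every $g$-geodesic in $\bar\Omega$ which is tangent to a level set of $\kappa$ at some point of $M_0$. Assume that for some $\eps>0$ the kernel of $\Lambda-\tilde\Lambda$ is smooth on $(0,T)\times\Gamma\times(0,\eps)\times\Gamma$. Then $c=\tilde c$ on $M_0\cap(\Omega\cup\bar\Gamma)$.
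\end{theorem}

No geometric condition is imposed on $\bo$, on the second medium, or on the other speed of the first medium.

In \cite[Theorem~1]{SUV} the data are given on the closed set $M_0\cap\bo$. If this means in some neighborhood of that set, Theorem~\ref{thm1} gives $c=\tilde c$ on all of $M_0$. If it means only in its interior, we get the closure of $\bar\Omega\cap\{\kappa<1\}$. This is again $M_0$, apart from any degenerate boundary points at which $\kappa|_{\bar\Omega}$ has a local minimum equal to $1$.

\section{Preliminaries}

We use freely the standard energy estimates, in all Sobolev norms, for the Cauchy problem and for the Dirichlet problem for $P$. Constants $C$ never depend on the small parameter $h$.

\subsection{The kernel of the DN map}
The coefficients do not depend on time, so the kernel of $\Lambda-\tilde\Lambda$ has the form $K(t-t',x,y)$. It vanishes for $t<t'$. In the hypothesis of Theorem~\ref{thm1}, $t-t'$ runs over $(-\eps,T)$. Therefore
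\begin{equation}\label{K}
K\in C^\infty\big((-\infty,T)\times\Gamma\times\Gamma\big),\qquad K(t,\cdot,\cdot)=0\ \text{ for }t<0 .
\end{equation}

\subsection{Propagation of singularities}
Let $\Sigma_j=\{\tau^2=c_j^2|\xi|^2\}\setminus0$ and $\Box_j=\partial_t^2-c_j^2\Delta$ for $j=p,s$. A $g$-geodesic $\gamma$ lifts to the cone over a null bicharacteristic,
\[
\hat\gamma=\{(t,\gamma(t),-r,\,r\,g\dot\gamma(t)):\ r>0\}.
\]
The next lemma is well known, see \cite{De,R2}. We recall why it holds.

\begin{lemma}\label{lem_prop}
\textup{(a)} Where the coefficients are smooth, $\WF(u)\setminus\WF(Pu)$ lies in $\Sigma_p\cup\Sigma_s$ and is invariant under the bicharacteristic flow in the complement of $\WF(Pu)$.

\textup{(b)} Let the coefficients be smooth in $\R^3$ and constant outside a compact set. For every $g$-geodesic $\gamma$ and every integer $n\ge2$, there is $u\in H^n_{\rm loc}(\R\times\R^3)$ with $Pu\in C^\infty$ and $\WF(u)=\hat\gamma$.
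\end{lemma}

\begin{proof}
Up to first order terms, $\rho^{-1}P=\Box_s-(c_p^2-c_s^2)\nabla\Div$. Composing on the left with $\Box_p+(c_p^2-c_s^2)\nabla\Div$ gives an operator with the scalar principal symbol $(\tau^2-c_p^2|\xi|^2)(\tau^2-c_s^2|\xi|^2)$. Its characteristics are simple because $c_p>c_s$. So (a) is H\"ormander's theorem \cite[Theorem~26.1.1]{H}, which holds for systems with a real scalar principal symbol \cite{De}.

For (b), let $x_0=\gamma(0)$ and $\xi_0=g\dot\gamma(0)$. Take a compactly supported scalar $v_0\in H^n\setminus H^{n+1/2}$ whose wave front set is the ray through $(x_0,\xi_0)$; for instance, apply a power of $1-\Delta$ to the distribution of \cite[Theorem~8.1.4]{H} and cut off. Take a vector $\ve$ neither parallel nor orthogonal to $\xi_0$. Solve $Pv=0$ with Cauchy data $(v_0\ve,0)$. Then $v\in H^n_{\rm loc}$, and $v$ is even in $t$.

By (a), applied to $v$ and to $1_{t>0}v$, the set $\WF(v)$ consists of some of the four conic bicharacteristics over $(0,x_0,\xi_0)$. By evenness, the two in $\Sigma_p$ are present or absent together, and so are the two in $\Sigma_s$. The equation gives $\Box_p\Div v,\ \Box_s\curl v\in H^{n-2}_{\rm loc}$. If $\WF(v)$ missed $\Sigma_p$, ellipticity would give $\Div v\in H^n_{\rm loc}$. Its trace $\ve\cdot\nabla v_0$ would then lie in $H^{n-1/2}$, forcing $v_0\in H^{n+1/2}$. The same argument with $\curl v$ shows that $\WF(v)$ meets $\Sigma_s$. So all four are present, and a microlocal cutoff of $v$ to $\hat\gamma$ is the required $u$.
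\end{proof}

\subsection{The jets at the boundary}

\begin{lemma}\label{lem_jets}
If \eqref{K} holds, then $\rho-\tilde\rho$, $\lambda-\tilde\lambda$ and $\mu-\tilde\mu$ vanish to infinite order on $\Gamma$.
\end{lemma}

\begin{proof}
For small $h>0$ put $L_hU=\rho U-h^2\Div\sigma(U)$ and
\[
B(U,V)=\int_\Omega\big(\rho\,U\cdot\bar V+h^2\lambda\Div U\,\Div\bar V+2h^2\mu\,\d^sU:\d^s\bar V\big)\,\d x .
\]
Let $\|V\|_h=\|V\|_{L^2}+h\|\nabla V\|_{L^2}$. By Korn's inequality, $\|V\|_h^2\le CB(V,V)$ on $H_0^1(\Omega)$.

\emph{An integral identity.} Let $\phi=\phi_h$ be supported in a fixed compact subset of $\Gamma$, with each $C^k$ norm bounded by a power of $1/h$. Solve $L_hU=0$ and $\tilde L_h\tilde U=0$ with boundary value $\phi$. All Sobolev norms of $U$ and $\tilde U$ are then bounded by powers of $1/h$. We claim that
\begin{equation}\label{green}
(B-\tilde B)(U,\tilde U)=O(h^\infty).
\end{equation}
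Take a smooth $\psi(t)$ equal to $0$ for $t\le-T/2$ and to $1$ for $t\ge-T/4$. Then $P(\psi e^{t/h}U)$ is supported in $-T/2\le t\le-T/4$, so it is $O(h^\infty)$ with all derivatives. By the energy estimates, $\psi e^{t/h}U$ differs by $O(h^\infty)$ near $t=0$ from the solution of \eqref{mixed} with $\varphi=\psi e^{t/h}\phi$. The same is true in the second medium. Hence, on $\supp\phi$,
\[
NU-\tilde N\tilde U=\int_0^{T/2}\!\!\int_\Gamma K(t,\cdot,y)\,\psi(-t)e^{-t/h}\phi(y)\,\d S_y\,\d t+O(h^\infty)=O(h^\infty),
\]
because $K$ is flat at $t=0$. Green's formula gives $B(U,\tilde U)=h^2(NU,\phi)$ and $\tilde B(U,\tilde U)=\tilde B(\tilde U,\tilde U)=h^2(\tilde N\tilde U,\phi)$. This proves \eqref{green}.

\emph{Test solutions.} We argue by induction on $k\ge0$, assuming that all derivatives of order less than $k$ of the three differences vanish on $\Gamma$. After a rigid motion, a given point of $\Gamma$ is $0$ and the inner normal there is $\ve_3$. Use the coordinates $z=(x_1,x_2,\dist(x,\bo))$, for which $\partial z/\partial x=I+O(|x|)$. Then
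\[
(\rho-\tilde\rho,\ \lambda-\tilde\lambda,\ \mu-\tilde\mu)=z_3^k\big((\rho_k,\lambda_k,\mu_k)+O(|z|)\big),
\]
and we must show that the constants $\rho_k,\lambda_k,\mu_k$ vanish.

Fix a real $\chi\in C_0^\infty(\R^3)$ with $\chi(0)=1$. Put
\[
U_0=\chi(z/\sqrt h)\,e^{(\i\xi z_1-\beta z_3)/h}\,\ve,
\]
with one of the two choices
\[
\text{(S)}\ \ \ve=\ve_2,\ \ \xi\in\R,\ \ \beta=\sqrt{\xi^2+c_s(0)^{-2}};\qquad
\text{(P)}\ \ \ve=\ve_3,\ \ \xi=0,\ \ \beta=c_p(0)^{-1}.
\]
Define $\tilde U_0$ in the same way, with $\tilde\beta$. The two have the same boundary value, which we take as $\phi$. In both cases $e^{(\i\xi x_1-\beta x_3)/h}\ve$ solves the equation with the coefficients frozen at $0$. Therefore $|L_hU_0|\le C\sqrt h\,e^{-\beta z_3/h}$.

Let $\Gamma_0\subset\Gamma$ be a compact neighborhood of $0$ in $\bo$, and let $m=\exp(a\dist(x,\Gamma_0)/h)$ with $0<a<\min(\beta,\tilde\beta)$. On $\supp U_0$ we have $m=e^{az_3/h}$, so
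\[
\|mU_0\|_h=O(h),\qquad \|mL_hU_0\|_{L^2}=O(h^{3/2}).
\]
Let $W=U-U_0\in H_0^1$. Since $h|\nabla m|\le am$, we have $|B(W,m^2W)-B(mW,mW)|\le Ca\|mW\|_h^2$. Also $B(W,m^2W)=-(mL_hU_0,mW)$. For $a$ small, Korn's inequality now gives $\|mW\|_h=O(h^{3/2})$. The same bounds hold with tildes.

\emph{Conclusion.} The three differences are bounded in $\Omega$ by $C\dist(x,\Gamma_0)^k\le Ch^km^2$. Hence $|(B-\tilde B)(V,V')|\le Ch^k\|mV\|_h\|mV'\|_h$, and \eqref{green} yields $(B-\tilde B)(U_0,\tilde U_0)=O(h^{k+5/2})$. On the other hand, the substitution $z=(\sqrt h\,y',hy_3)$ gives
\[
h^{-k-2}(B-\tilde B)(U_0,\tilde U_0)\ \longrightarrow\ \frac{k!\;b}{(\beta+\tilde\beta)^{k+1}}\int_{\R^2}\chi(y',0)^2\,\d y',
\]
where
\[
b=\rho_k+\mu_k(\xi^2+\beta\tilde\beta)\ \text{ in case (S)},\qquad
b=\rho_k+(\lambda_k+2\mu_k)\beta\tilde\beta\ \text{ in case (P)}.
\]
So $b=0$. Two values of $\xi$ in case (S) give $\rho_k=\mu_k=0$. Case (P) then gives $\lambda_k=0$.
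\end{proof}

\section{A local support theorem for the ray transform}

This section is independent of elasticity. We write $x=(x',x_3)$ and $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$, and $\|\cdot\|$ denotes the norm of $H^{-1/2}(\R^3)$.

\subsection{Averages over lines}
For a smooth function $a(R,\omega,S)$ on $\R\times\Sp^1\times\R$, rapidly decreasing together with its $R$-derivatives, put
\begin{align*}
A_aF(X)&=\int F\big(X+R(\omega,S)\big)\,a(R,\omega,S)\,\d R\,\d\omega\,\d S,\\
[a]&=\sup_{\omega,S}\ \langle S\rangle^3\int|(1-\partial_R^2)a|\,\d R .
\end{align*}

\begin{lemma}\label{lem_mult}
Let $a_0=e^{-(R^2+S^2)/2}$. There is an absolute constant $C$ such that, for $F,G\in L^2(\R^3)$,
\[
|(A_aF,G)|\le C[a]\,\|F\|\,\|G\|,\qquad \|F\|^2\le C\,(A_{a_0}F,F).
\]
\end{lemma}

\begin{proof}
The operator $A_a$ is the Fourier multiplier by $p_a(\xi)=\int e^{\i R(\omega,S)\cdot\xi}a\,\d R\,\d\omega\,\d S$. Set $\vartheta=(\omega,S)/\langle S\rangle\in\Sp^2$. The area element is $\d\vartheta=\langle S\rangle^{-3}\d\omega\,\d S$, and $|(\omega,S)\cdot\xi|\ge|\vartheta\cdot\xi|$. Integrating by parts twice in $R$, we get
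\[
|p_a(\xi)|\le[a]\int_{\Sp^2}\frac{\d\vartheta}{1+(\vartheta\cdot\xi)^2}=4\pi[a]\,\frac{\arctan|\xi|}{|\xi|}\le C[a]\langle\xi\rangle^{-1}.
\]
For $a=a_0$, the Gaussian integrals in $S$ and then in $R$ give
\[
p_{a_0}(\xi)=\frac{2\pi}{\langle\xi_3\rangle}\int_{\Sp^1}\exp\Big(-\frac{(\omega\cdot\xi')^2}{2\langle\xi_3\rangle^2}\Big)\d\omega\ \ge\ 8\pi e^{-1/2}\langle\xi\rangle^{-1},
\]
because $|\omega\cdot\xi'|\le\langle\xi_3\rangle$ on a subset of $\Sp^1$ of length at least $4\langle\xi_3\rangle/\langle\xi\rangle$. Both claims follow from Plancherel's theorem.
\end{proof}

The lower bound is the one place where we need the dimension to be greater than two.

\subsection{Curves tangent to a convex surface}
Let $g$ be a smooth metric and $\kappa$ a smooth function near $p\in\R^3$, with $\d\kappa(p)\ne0$. For a unit vector $\theta$ at $p$, write $\gamma_\theta(t)=\exp_p(t\theta)$. Let $\Theta$ be the circle of unit vectors $v$ with $\d\kappa(v)=0$. Assume that for some $\delta>0$ and all $v\in\Theta$,
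\begin{equation}\label{convex}
(\kappa\circ\gamma_v)''(0)<0,\qquad \kappa(\gamma_v(t))<\kappa(p)\ \text{ for }0<|t|\le\delta .
\end{equation}

\begin{theorem}\label{thm2}
Let $\gamma_{x,\theta}(t)$, $|t|\le\delta$, be curves depending smoothly on $x$ near $p$ and on the unit vector $\theta$ near $\Theta$. Assume that
\begin{equation}\label{family}
\gamma_{x,\theta}(0)=x,\qquad \gamma_{p,v}=\gamma_v\ \text{ for }v\in\Theta,\qquad \dot\gamma_{p,\theta}(0)=\theta+O\big(\dist(\theta,\Theta)^2\big).
\end{equation}
Let $f$ be continuous and supported in $\{\kappa\ge\kappa(p)\}$. If $\int_{-\delta}^\delta f(\gamma_{x,\theta}(t))\,\d t=0$ for all these $(x,\theta)$, then $f=0$ near $p$.
\end{theorem}

\begin{proof}
\emph{Coordinates.} As third coordinate take $\kappa-\kappa(p)$ plus a small positive multiple of $|x-p|^2$. If the multiple is small enough, then $v\mapsto-\frac12(x_3\circ\gamma_v)''(0)$ is still given by a positive definite quadratic form on $\ker\d\kappa(p)$. Choose the coordinates $x'$ so that this form is $|\d x'|^2$ and $p=0$. Then, near $0$ and for some $c_0>0$,
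\begin{equation}\label{coord}
\supp f\subset\{x_3\ge c_0|x|^2\},\qquad x_3=-|x'|^2+O(t^3)\ \text{ along }\gamma_v(t),\ v\in\Theta .
\end{equation}

For small $t$ we have $\gamma_{x,\theta}(t)-x=t\zeta(x,\theta,t)$, with $\zeta=(\zeta',\zeta_3)$ smooth and $\zeta'\ne0$. Thus
\[
\gamma_{x,\theta}(t)=x+r(\omega,s),\qquad r=t|\zeta'|,\quad\omega=\zeta'/|\zeta'|,\quad s=\zeta_3/|\zeta'|.
\]
By \eqref{family}, the map $(x,\theta,t)\mapsto(x,r,\omega,s)$ sends $\{0\}\times\Theta\times\{0\}$ bijectively onto the circle $Z=\{x=0,\ r=s=0\}$, and its differential is invertible there. So it is a diffeomorphism between neighborhoods of these circles.

Let $s_0(x,\theta)$ be the initial slope of the curve, that is, the value of $s$ at $t=0$. Since $s_0=s$ when $r=0$, we can write $s_0=s+\alpha r$ with $\alpha(x,r,\omega,s)$ smooth. Along $\gamma_v$ we have $s_0=0$, and $rs=-r^2+O(r^3)$ by \eqref{coord}. Hence $\alpha=1$ on $Z$.

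\emph{Averaging.} Let $\chi_1(t)$ be a cutoff with small support, equal to $1$ near $0$. By \eqref{convex}, inserting it in the ray integrals does not change them when $(x,\theta)$ is close enough to $\{0\}\times\Theta$. Multiply these integrals by $\chi_2(\theta)e^{-s_0^2/2h^2}$, with $\chi_2$ supported close to $\Theta$, and integrate in $\theta$. After the change of variables we get, for $|x|\le\eta_0$ and all $h>0$,
\begin{equation}\label{avg}
\int f\big(x+r(\omega,s)\big)\,e^{-(s+\alpha r)^2/2h^2}\,b(x,r,\omega,s)\,\d r\,\d\omega\,\d s=0 .
\end{equation}
Here $\eta_0>0$ is small, and $b$ is smooth, independent of $h$, and supported in a small neighborhood of $r=s=0$ on which $|\alpha-1|\le1/10$. We choose $\chi_2|_\Theta$ to cancel the Jacobian, so that $b=1$ on $Z$. Only the values of $f$ near $0$ occur in \eqref{avg}. We may therefore assume that $f\in C_0(\R^3)$ and that the inclusion in \eqref{coord} holds globally.

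\emph{Scaling.} Put
\[
x=(hX',h^2X_3),\qquad r=hR,\qquad s=hS,\qquad F(X)=e^{-X_3}f(x).
\]
Then $f(x+r(\omega,s))=e^{X_3+RS}F(X+R(\omega,S))$. So \eqref{avg} says that
\begin{equation}\label{scaled}
\big(A_{a_h(x;\,\cdot\,)}F\big)(X)=0\quad\text{for }|x|\le\eta_0,
\end{equation}
where $a_h(x;R,\omega,S)=\mathcal A(x,hR,hS;R,\omega,S)$ and
\[
\mathcal A(x,r,s;R,\omega,S)=b\,\exp\Big(-\frac{S^2+\alpha^2R^2}2+(1-\alpha)RS\Big),
\]
with $b$ and $\alpha$ evaluated at $(x,r,\omega,s)$. On $\supp b$ the exponent is at most $-(R^2+S^2)/3$. So every derivative of $\mathcal A$ is $O(e^{-(R^2+S^2)/4})$, uniformly in $(x,r,s,\omega)$. Moreover $\mathcal A(0,0,0;\,\cdot\,)=a_0$.

Let $h\le\eta\le\eta_0/2$, and fix $\chi\in C_0^\infty(\{|y|<2\})$ equal to $1$ for $|y|\le1$. By the mean value theorem, every derivative in $(y,R)$ of $\chi(y)\big(a_h(\eta y;\,\cdot\,)-a_0\big)$ is $O(\eta\,e^{-(R^2+S^2)/5})$, uniformly in $h$ and $\eta$. Fourier inversion in $y$ gives, for $|x|\le\eta$,
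\begin{equation}\label{fourier}
a_h(x;\,\cdot\,)=a_0+\int_{\R^3}e^{\i k\cdot x/\eta}\,E_k\,\d k,\qquad[E_k]\le C\eta\,\langle k\rangle^{-4},
\end{equation}
with amplitudes $E_k(R,\omega,S)$ independent of $x$, and $C$ independent of $h$ and $\eta$.

\emph{The estimate.} Write $F=F_1+F_2$, where $F_1=F$ for $x_3<c_0\eta^2$ and $F_1=0$ elsewhere. By \eqref{coord}, $F_1$ is supported in $\{|x|\le\eta\}$. Pair \eqref{scaled} with $F_1$ and use \eqref{fourier}:
\[
(A_{a_0}F_1,F_1)=-(A_{a_0}F_2,F_1)-\int\big(A_{E_k}F,\ e^{-\i k\cdot x/\eta}F_1\big)\,\d k .
\]
As a function of $X$, the factor $e^{-\i k\cdot x/\eta}$ is a plane wave of frequency at most $|k|$. Multiplication by it therefore has norm at most $2\langle k\rangle^{1/2}$ on $H^{-1/2}$. Since $\langle k\rangle^{-7/2}$ is integrable, Lemma~\ref{lem_mult} gives
\[
\|F_1\|\le C\|F_2\|+C\eta\big(\|F_1\|+\|F_2\|\big).
\]
Fix $\eta$ so small that $C\eta\le1/2$. Since $\d x=h^4\d X$, we obtain for all $h\le\eta$
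\[
\|F\|\le C\|F_2\|\le C\|F_2\|_{L^2}\le Ch^{-2}e^{-c_0\eta^2/h^2}.
\]
Finally, let $\psi\in C_0^\infty(\{x_3<c_0\eta^2/2\})$. Taking norms in the variable $X$,
\[
\Big|\int f\psi\,\d x\Big|\le h^4\,\|F\|\,\|e^{X_3}\psi\|_{H^1}\le C_\psi\,e^{-c_0\eta^2/2h^2}.
\]
Letting $h\to0$ shows that $f=0$ for $x_3<c_0\eta^2/2$.
\end{proof}

\section{Proof of the main result}

Extend $\rho,\lambda,\mu$ to smooth positive functions on $\R^3$, constant outside a compact set. Define $\tilde\rho,\tilde\lambda,\tilde\mu$ to be equal to them outside $\bar\Omega$. By Lemma~\ref{lem_jets}, the second medium is then smooth in the open set
\[
\cO=\R^3\setminus(\bo\setminus\Gamma).
\]
Every point with $\kappa<1$ belongs to $\cO$.

\begin{lemma}\label{lem_rays}
Let $0<\ell<T$, and let $\gamma,\tilde\gamma:[0,\ell]\to\cO$ be geodesics of $g$ and $\tilde g$ with the same initial point and velocity. If $\gamma(0)$ and $\tilde\gamma(\ell)$ lie outside $\bar\Omega$, then $\gamma$ and $\tilde\gamma$ have the same final point and velocity.
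\end{lemma}

\begin{proof}
We work on a time interval $I\supset[0,\ell]$ which is open, shorter than $T$, and so close to $[0,\ell]$ that $\gamma(\bar I)\subset\cO$ and $\gamma(t)\notin\bar\Omega$ for $t\in\bar I$, $t\le0$. Take $u$ from Lemma~\ref{lem_prop}(b), with $n$ so large that all the solutions below are $C^2$. Multiply $u$ by a cutoff which equals $1$ near the curve $(t,\gamma(t))$ and is supported close to it. We still have $Pu\in C^\infty$ and $\WF(u)=\hat\gamma$. In addition, $u$ now vanishes in $\bar\Omega$ for $t\le0$, and its trace $\varphi$ on $I\times\bo$ is supported over a compact subset of $\Gamma$.

Let $v$ and $\tilde v$ solve \eqref{mixed} with data $\varphi$ in the two media. Then $v-u$ is smooth in $I\times\bar\Omega$, since it has zero Dirichlet data and a smooth source, and vanishes for $t\le0$. By \eqref{K},
\[
\tilde N\tilde v-Nu=(\tilde\Lambda-\Lambda)\varphi+N(v-u)\in C^\infty(I\times\Gamma).
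\]
Define $w=\tilde v$ in $\Omega$ and $w=u$ outside $\Omega$. It is continuous across $\bo$, so in $I\times\cO$
\[
\tilde Pw=1_{\R^3\setminus\Omega}\,Pu+(\tilde N\tilde v-Nu)\,\delta_{\bo}.
\]
The wave front set of the right-hand side is conormal to $I\times\Gamma$. It therefore lies in $\{\tau=0\}$ and contains no characteristic point.

Near $(0,\gamma(0))$ we have $w=u$, so the lift of $\tilde\gamma$ starts in $\WF(w)$. By Lemma~\ref{lem_prop}(a) for $\tilde P$, it stays in $\WF(w)$ up to $t=\ell$. Near $(\ell,\tilde\gamma(\ell))$ we again have $w=u$. So the endpoint of the lift belongs to $\WF(u)=\hat\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Put $f=\frac12(1-c^2/\tilde c^2)$. This function is smooth in $\cO$ and supported in $\bar\Omega$. It suffices to show that $\supp f$ does not meet $\{\kappa<1\}$. Indeed, every point of $M_0\cap\Omega$ is a limit of points with $\kappa<1$, and $c=\tilde c$ on $\bar\Gamma$ by Lemma~\ref{lem_jets}.

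Suppose, on the contrary, that the minimum $q$ of $\kappa$ on $\supp f$ is less than $1$ and is attained at $p$. Then $p\in\cO$, and $f$ vanishes to infinite order at $p$. Define $\gamma_\theta$ and $\Theta$ as before Theorem~\ref{thm2}. Let $d$ and $\tilde d$ be the distance functions of $g$ and $\tilde g$ in a small ball around $p$ contained in $\cO$. Choose $\delta>0$ so small that:
\begin{itemize}
\item \eqref{convex} holds with $2\delta$ in place of $\delta$;
\item for both metrics, $4\delta$ is less than the injectivity radius in that ball at all points within distance $3\delta$ of $p$.
\end{itemize}

\emph{The travel times agree.} We claim that, for every $v\in\Theta$,
\begin{equation}\label{dist}
d=\tilde d\quad\text{near the two pairs }\big(\gamma_v(-2\delta),\gamma_v(\pm\delta)\big).
\end{equation}
Let $[t_-,t_+]\ni0$ be the maximal interval on which $\gamma_v$ stays in $\bar\Omega$; it may reduce to a point. By hypothesis, $t_+-t_-<T$. We have $\kappa\circ\gamma_v<q$ on $[t_-,t_+]\setminus\{0\}$. Otherwise $\kappa\circ\gamma_v$ would have an interior local minimum with value below $q$, which Definition~\ref{def1} forbids.

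By maximality, we can choose $t_-'<t_-$ and $t_+'>t_+$, arbitrarily close to $t_\pm$, with $\gamma_v(t_\pm')\notin\bar\Omega$. We take them so close that $t_+'-t_-'<T$ and
\[
\kappa\circ\gamma_v<q\quad\text{on }J\setminus\{0\},\qquad J=[t_-',t_+']\cup[-2\delta,2\delta].
\]
Thus $\gamma_v|_J$ lies in $\cO$ and meets $\supp f$ only at $t=0$. The two metrics agree to infinite order along it, so it is also a $\tilde g$-geodesic.

Let $\gamma$ be a $g$-geodesic close to $\gamma_v$ on $J$, and let $\tilde\gamma$ be the $\tilde g$-geodesic with the same position and velocity at $t_-'$. Then $\tilde\gamma$ is close to $\gamma_v$ as well. Hence both curves lie in $\cO$, are outside $\bar\Omega$ at the times $t_\pm'$, and avoid $\supp f$ except during a short time interval around $0$. They coincide before that interval, since $g=\tilde g$ off $\supp f$. By Lemma~\ref{lem_rays} they have the same position and velocity at $t_+'$, so they also coincide after that interval. Short geodesics minimize length, and therefore
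\[
d\big(\gamma(-2\delta),\gamma(t)\big)=t+2\delta=\tilde d\big(\gamma(-2\delta),\gamma(t)\big)\quad\text{for $t$ near $\pm\delta$}.
\]
Every pair of points near those in \eqref{dist} arises in this way, which proves the claim.

\emph{A scalar ray transform.} For unit vectors $\theta$ near $\Theta$, put
\[
y_\theta=\gamma_\theta(-2\delta),\qquad d_\theta=d(y_\theta,\cdot),\qquad\tilde d_\theta=\tilde d(y_\theta,\cdot),\qquad V_\theta=\tfrac12c^2\,\nabla(d_\theta+\tilde d_\theta),
\]
where $\nabla$ is the Euclidean gradient. The eikonal equations $|\nabla d_\theta|=1/c$ and $|\nabla\tilde d_\theta|=1/\tilde c$ give
\begin{equation}\label{transport}
V_\theta\cdot\nabla(d_\theta-\tilde d_\theta)=f .
\end{equation}
Let $\gamma_{x,\theta}$ be the integral curve of $V_\theta$ with $\gamma_{x,\theta}(0)=x$. For $v\in\Theta$, the curve $\gamma_v$ is minimizing for both metrics and $c=\tilde c$ on it. So $V_v=\dot\gamma_v$ along it, and $\gamma_{p,v}=\gamma_v$. Consequently, for $(x,\theta)$ near $\{p\}\times\Theta$, the curve $\gamma_{x,\theta}$ is defined on $[-\delta,\delta]$. By \eqref{dist} and the compactness of $\Theta$, the function $d_\theta-\tilde d_\theta$ vanishes at both of its ends. Integrating \eqref{transport}, we get
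\[
\int_{-\delta}^{\delta}f(\gamma_{x,\theta}(t))\,\d t=0 .
\]

It remains to check the last condition in \eqref{family}. We have $V_\theta(p)=\frac12(\theta+\tilde\theta)$, where $\tilde\theta$ is the unit vector in the direction of $-\widetilde{\exp}_p^{\,-1}(y_\theta)$. The two metrics have the same Jacobi equation along $\gamma_v$. Hence $\exp_p$ and $\widetilde{\exp}_p$ have the same value and the same differential at $-2\delta v$, for every $v\in\Theta$. This gives $\tilde\theta=\theta+O(\dist(\theta,\Theta)^2)$, as required.

By Theorem~\ref{thm2}, $f=0$ near $p$. This contradicts $p\in\supp f$.
\end{proof}

\section{The Herglotz condition}

We end by checking Definition~\ref{def1} in the two model cases of \cite{SUV}. Along a $g$-geodesic, $(c^{-2}\dot\gamma)\dot{}=-\nabla c/c$. At a point of tangency with a level set of $\kappa$, this gives
\[
(\kappa\circ\gamma)''=\partial^2\kappa(\dot\gamma,\dot\gamma)-c\,\nabla c\cdot\nabla\kappa,
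\]
where $\partial^2\kappa$ is the Euclidean Hessian. If $\kappa$ is a positive multiple of the depth $x_3$, the convexity condition becomes $\partial c/\partial x_3>0$. If $\kappa$ is a positive multiple of $r_0^2-|x|^2$, it becomes the Herglotz condition $\partial_r(r/c)>0$, where $r=|x|>0$. In both cases Theorem~\ref{thm1} allows the surface $\Gamma$ to have arbitrary smooth topography.

\end{document}
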